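\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}

\title{Hilbert's thirteenth problem for linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The resolvent degree of a linear differential equation is the least $d$ such that it can be solved through a finite sequence of algebraic equations and of linear differential equations in at most $d$ arbitrary functions each. We prove a lower bound criterion for this number. It shows that the general equation of order $n\geq 2$ has resolvent degree exactly $n-1$, and that Seiss's root parametrized equation for an almost simple group of rank $l$ has resolvent degree exactly $l$. For the types $A_l$, $B_l$, $C_l$, $D_l$ and $G_2$ we show conversely that every equation with such a group takes root parametrized form once algebraic equations and linear equations with groups of smaller rank have been solved. The resolvent degree of these groups is therefore their rank. For $G_2$ one accessory equation of order two suffices, and no Liouvillian extension can replace it.
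\end{abstract}

\maketitle

\section*{Introduction}
Throughout, $C$ is an algebraically closed field of characteristic zero. Once a linear algebraic group $G$ over $C$ is known to be a differential Galois group, one wants a normal form for the equations with this group which involves as few arbitrary functions as possible.

Let $G$ be almost simple of rank $l$ with Lie algebra $\g$. In \cite{Seiss} M.~Seiss attached to the root system of $G$ a matrix $A_G(\bt)$ in $l$ differential indeterminates $\bt=(t_1,\dots,t_l)$ with differential Galois group $G$. He computed the corresponding scalar equations for the types $A_l$, $B_l$, $C_l$, $D_l$ and $G_2$. He also asked whether every matrix in $\g(F)$ with group $G$ is gauge equivalent to a specialization of $A_G(\bt)$. For adjoint groups this holds over $C((z))$ by E.~Frenkel and X.~Zhu \cite{FZ} and over function fields of curves by D.~Arinkin \cite{Arinkin}. D.~Robertz and M.~Seiss \cite{RS} brought the generic element of $\g$ into this form over a differential field extension, constructed for the purpose, which preserves the Galois group. In the opposite direction, M.~C.~Tsui \cite{Tsui} proved that gauge transformations over the coefficient field cannot reduce the general system of size $n$ to fewer than $n$ parameters.

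For algebraic equations the classical question allows auxiliary equations to be solved on the way. It asks for the least $d$ such that the general polynomial of degree $n$ is solved by a tower of algebraic functions of $d$ variables. This is the resolvent degree of Hilbert's thirteenth problem \cite{Hilbert27,Brauer,FW}, and lower bounds for it are notoriously hard to obtain. Here we answer the same question for linear differential equations.

We fix a differential field $k$ with constants $C$ whose elements are regarded as known, for instance $C$ or $C(z)$. All differential fields contain $k$.

\begin{definition}
The \textbf{level} of a set $S$ of elements of a differential field is the differential transcendence degree of $k\langle S\rangle$ over $k$. The level of a matrix or an operator is that of its coefficients. Let $F$ have constants $C$. A \textbf{$d$-tower} over $F$ is the last field of a chain
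\[
F=F_0\subset F_1\subset\dots\subset F_m
\]
in which every step is algebraic or is a Picard-Vessiot extension for a matrix of level at most $d$. The \textbf{resolvent degree} of $\by'=A\by$ over $F$ is the least $d$ such that some $d$-tower over $F$ contains a fundamental matrix.
\end{definition}

The orders of the auxiliary equations are not restricted. Already $1$-towers contain all Liouvillian extensions and the solutions of all linear equations over $C(z)$ after the substitution of an arbitrary function for $z$. Solvability by equations of small \emph{order} is decided by the Galois group (see \cite{Singer,NvdP}). Solvability by equations of small level is not, since every connected group occurs at level one \cite[Theorem 5.2]{Seiss}. We know of no earlier example with resolvent degree greater than one. In the first part of this article we prove the following.

\begin{theorem}\label{thm_lower}
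Let $G$ be almost simple of rank $l$ and of any type. Over every $(l-1)$-tower over $k\langle\bt\rangle$ the differential Galois group of $\by'=A_G(\bt)\by$ is still $G$. Hence this equation has resolvent degree $l$.
\end{theorem}

\begin{corollary}\label{cor_general}
Let $n\geq2$ and let $a_1,\dots,a_n$ be differential indeterminates. The general equation
\[
y^{(n)}+a_1y^{(n-1)}+\dots+a_ny=0
\]
has resolvent degree $n-1$ over $k\langle a_1,\dots,a_n\rangle$. No $(n-2)$-tower contains a nonzero solution.
\end{corollary}

The proof introduces a small parameter. The leading exponents of the formal solutions are then $l$ independent functions, whereas an equation of level $d$ produces at most $d$. This alone says nothing about towers, because the exponentials can be adjoined one at a time. We therefore construct a field in which all operators of level less than $l$ factor completely while our equation keeps its group. We then show that every $(l-1)$-tower embeds into iterated Puiseux series over this field. A solution in the tower would leave an invariant line as its leading term, which is impossible. The resulting criterion is the \emph{Exponent Bound}, Theorem~\ref{thm_bound}.

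In the second part we show that, when accessory equations are allowed, Seiss's question has a positive answer for all five families of \cite{Seiss}.

\begin{theorem}\label{thm_generic}
Let $G$ be almost simple of type $A_l$, $B_l$, $C_l$, $D_l$ or $G_2$, let $F$ have constants $C$, and let $A\in\g(F)$ have differential Galois group $G$. There is an extension $F'/F$ with the following properties.
\begin{enumerate}
\item It is built from algebraic extensions and at most $l-1$ Picard-Vessiot extensions for matrices in symplectic or orthogonal Lie algebras of rank less than $l$.
\item The differential Galois group of $A$ over $F'$ is $G$.
\item The matrix $A$ is gauge equivalent under $G(F')$ to $A_G(\bff)$ for some $\bff\in F'^{\,l}$.
\end{enumerate}
\end{theorem}

For a linear algebraic group $H$, let $\rd(H)$ be the supremum of the resolvent degrees of all equations with group $H$ over all differential fields with constants $C$.

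\begin{theorem}\label{thm_rd}
Let $H$ be connected and not solvable, and let $l$ be the largest rank of a simple factor of $H$. Then $\rd(H)\geq l$. If all simple factors are classical or of type $G_2$, then $\rd(H)=l$.
\end{theorem}

The accessory differential equations in Theorem~\ref{thm_generic} cannot be dropped in general.

\begin{theorem}\label{thm_G2}
Let $G$ be of type $G_2$ and let $A=\sum_{i=1}^{14}a_iB_i$, where the $B_i$ form a basis of $\g$ and the $a_i$ are differential indeterminates. Over no Liouvillian extension of $k\langle a_1,\dots,a_{14}\rangle$, and in particular over no algebraic one, is $A$ gauge equivalent to a matrix $A_G(\bff)$.
\end{theorem}

Two questions are not settled here. For $F_4$, $E_6$, $E_7$ and $E_8$ we do not know whether $\rd(G)$ equals the rank. We also do not know whether Theorem~\ref{thm_lower} survives when nonlinear differential equations of small level are admitted in the towers.

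\section*{PART I\\ The Exponent Bound}

\section{Levels and exponents}
We use Picard-Vessiot theory as in \cite[Chapter 1]{PS} and differential transcendence degree as in \cite{Kolchin}. Almost simple groups are connected, and homomorphisms of differential rings fix $k$.

\begin{lemma}\label{lem_level}\
\begin{enumerate}
\item A differential homomorphism does not raise the level of a set.
\item If $L=PQ$ with monic operators $P$ and $Q$, then the coefficients of $P$ and $Q$ are differentially algebraic over the field generated by those of $L$.
\item A Picard-Vessiot extension for a matrix of level at most $d$ is a succession of Picard-Vessiot extensions for monic operators of level at most $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A differential polynomial over $k$ which vanishes at a tuple vanishes at its image.

(2) Work in a differential closure. The coefficients of $Q$ are quotients of determinants formed from a basis of $\ker Q\subset\ker L$, and $P$ is obtained by division.

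(3) Let $B$ be the matrix. The derivatives of the $i$-th coordinate of a solution $\by$ are linear forms in $\by$ over $k\langle B\rangle$. The first linear dependence among these forms is a monic operator over $k\langle B\rangle$. Its solutions are spanned by the $i$-th row of a fundamental matrix.
\end{proof}

\begin{lemma}\label{lem_PV}
Let $F$ have algebraically closed constants, and let $E/F$ be a Picard-Vessiot extension for $A$ with group $G$.
\begin{enumerate}
\item If an algebraically closed differential field $\Omega\supset F$ contains a fundamental matrix for $A$, then $E$ embeds into $\Omega$ over $F$.
\item Let $G$ be almost simple. Over an algebraic extension of $F$ the group of $A$ is $G$. Over a Picard-Vessiot extension $N$ of $F$ it is either $G$ or central in $G$. In the latter case $G/Z(G)$ is a quotient of $\Gal(N/F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $C_F$ and $D$ be the constants of $F$ and $\Omega$. Then $D$ is algebraically closed and linearly disjoint from $F$ over $C_F$. The field generated over $FD$ by the fundamental matrix and the field $\operatorname{Quot}(E\otimes_{C_F}D)$ are both Picard-Vessiot extensions of $FD$ for $A$. Hence they are isomorphic.

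(2) The first claim holds because $G$ is connected. The group $\Gal(EN/F)$ maps onto $G$, and its normal subgroup $\Gal(EN/N)$ maps onto the group $G_1$ of $A$ over $N$. So $G_1$ is normal in $G$ and $G/G_1$ is a quotient of $\Gal(N/F)$.
\end{proof}

\begin{definition}
Let $A\in K^{n\times n}$. An element $u\in K$ is an \textbf{exponent} of $A$ over $K$ if $\by'+u\by=A\by$ for some nonzero $\by\in K^n$.
\end{definition}

An exponent gives a submodule of rank one. If the constants of $K$ are algebraically closed, it therefore gives a line in the solution space which is stable under the Galois group.

\begin{lemma}\label{lem_exponents}
Let $K$ have algebraically closed constants, and let $N/K$ be a Picard-Vessiot extension for $L=(\partial-b_m)\cdots(\partial-b_1)$ with $b_j\in K$.
\begin{enumerate}
\item The $b_j$ lie in the differential field generated over $k$ by the solutions of $L$.
\item If $N$ contains a fundamental matrix for $A\in K^{n\times n}$, then every exponent of $A$ over $K$ has the form $\sum_j n_jb_j+f'/f$ with $n_j\in\mathbb{Z}$ and $f\in K^\times$.
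\end{enumerate}
\end{lemma}
\begin{proof}
Put $L_j=(\partial-b_j)\cdots(\partial-b_1)$. Choose a basis $y_1,\dots,y_m$ of $\ker L$ such that $y_1,\dots,y_j$ span $\ker L_j$. Then $z_j=L_{j-1}(y_j)$ is nonzero and $b_j=z_j'/z_j$, so (1) follows by induction on $j$.

In this basis $\Gamma=\Gal(N/K)$ is triangular, and it multiplies $z_j$ by the $j$-th diagonal character $\chi_j$. The common kernel of the $\chi_j$ is unipotent, so they generate the character group of $\Gamma$. Let $Y$ be a fundamental matrix for $A$ and let $\by'+u\by=A\by$. Then $(Y^{-1}\by)'=-uY^{-1}\by$. The inverse $z$ of a nonzero coordinate of $Y^{-1}\by$ satisfies $z'=uz$. Thus $\Gamma$ multiplies $z$ by a character $\prod\chi_j^{n_j}$, and $f=z\prod z_j^{-n_j}$ lies in $K$. Taking logarithmic derivatives gives (2).
\end{proof}

\section{Factorization over Puiseux series}\label{sec_puiseux}

\begin{definition}
Let $0\leq d\leq\infty$. A differential field $K$ is \textbf{$d$-split} if
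\begin{enumerate}
\item[(a)] $K$ is algebraically closed,
\item[(b)] $\partial-a\colon K\to K$ is surjective for every $a\in K$,
\item[(c)] every monic operator in $K[\partial]$ of level at most $d$ is a product of monic operators of order one.
\end{enumerate}
\end{definition}

A differentially closed field is $\infty$-split. We do not require that $\partial-a$ has a kernel, and this will be essential.

For $b\in K$ let $\mathcal{P}(K,b)=\bigcup_N K((\tau^{1/N}))$ be the field of Puiseux series with the derivation
\begin{equation}\label{eq_puiseux}
\Bigl(\sum c_r\tau^r\Bigr)'=\sum(c_r'+rbc_r)\tau^r .
\end{equation}
We write $v$ for its valuation and $\mathcal{O}$ for the valuation ring. We have $v(y')\geq v(y)$ for all $y$, and the residue map $\mathcal{O}\to K$ is a differential homomorphism.

The next proposition is a Hensel lemma for operators, of the kind used in the formal theory of singular points \cite{Robba} and for valued differential fields \cite{ADH}. What we need in addition is that it respects the level.

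\begin{proposition}\label{prop_hensel}
If $K$ is $d$-split, then so is $\mathcal{P}(K,b)$ for every $b\in K$.
\end{proposition}
\begin{proof}
Condition (a) is the theorem of Newton and Puiseux. For (b) and (c) we work in a complete field $K((\tau^{1/N}))$ with $N$ sufficiently divisible.

(b) We solve $y'-ay=c$. If $v(a)<0$, the map $y\mapsto(y'-c)/a$ is a contraction. If $a\in\mathcal{O}$ has residue $a_0$, then $\partial-a$ preserves every $\tau^r\mathcal{O}$. It acts on the coefficient of $\tau^r$ by the surjective operator $\partial+rb-a_0$, so $y$ is found term by term.

(c) Let $L=\partial^n+a_1\partial^{n-1}+\dots+a_n$ have level at most $d$, with $n\geq2$. By Lemma~\ref{lem_level}(2) and induction on $n$, it suffices to find one proper factorization into monic operators. The automorphism $\partial\mapsto\partial-a_1/n$ does not raise the level of $L$, so we may assume $a_1=0$. Put
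\[
s=\min\{0,\,v(a_2)/2,\dots,v(a_n)/n\},\qquad
w\Bigl(\sum c_j\partial^j\Bigr)=\min_j\,\bigl(v(c_j)+js\bigr).
\]
Since $v(c')\geq v(c)$ and $s\leq0$, the weight $w$ defines a filtration of the ring of operators, and $w(L)=ns$. Let $\bar L$ be the leading form of $L$ in the associated graded ring. We claim that $\bar L=\bar P\bar Q$ with homogeneous monic factors of positive order such that
\begin{itemize}
\item[$(*)$] every homogeneous element of order less than $n$ equals $\bar U\bar Q+\bar P\bar W$, with $\bar U$ and $\bar W$ homogeneous of smaller order than $\bar P$ and $\bar Q$ respectively.
\end{itemize}

If $s<0$, the graded ring is the commutative ring $K[\tau^{\pm1/N}][X]$, and $\bar L=\tau^{ns}p(\tau^{-s}X)$ for a monic $p\in K[X]$. The polynomial $p$ has no term of degree $n-1$ and is different from $X^n$, so it has at least two distinct roots. It is therefore a product of two coprime monic factors of positive degree, and $(*)$ is B\'ezout's identity.

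If $s=0$, the graded ring is $K[\tau^{\pm1/N}][\partial]$ and $\bar L\in K[\partial]$ is the residue of $L$. It has level at most $d$ by Lemma~\ref{lem_level}(1). Hence $\bar L=\bar P\bar Q$, where $\bar Q=\partial-u$ and $\bar P=(\partial-u_1)\cdots(\partial-u_{n-1})$. For $c\in K$, the remainder of the operator $\bar P\cdot\tau^rc$ on right division by $\bar Q$ is
\[
\tau^r\,(\partial+rb+u-u_1)\cdots(\partial+rb+u-u_{n-1})(c).
\]
By condition (b) for $K$ this takes every value in $\tau^rK$, which gives $(*)$.

Now choose monic operators $P$ and $Q$ with leading forms $\bar P$ and $\bar Q$ and of the same orders. Then $L-PQ$ has order less than $n$. If it is nonzero, its weight is $ns+e$ with $e>0$. By $(*)$ there are $U$ and $W$ of smaller order than $P$ and $Q$ such that $w(U)\geq w(P)+e$, $w(W)\geq w(Q)+e$ and
\[
w\bigl(L-(P+U)(Q+W)\bigr)\geq ns+e+1/N .
\]
Repeating this correction, we obtain a factorization of $L$ in the limit.
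\end{proof}

\begin{proposition}\label{prop_towers}
Let $F$ have constants $C$, let $K\supset F$ be $d$-split, and let $A\in F^{n\times n}$. If a $d$-tower over $F$ contains a nonzero solution of $\by'=A\by$, then $A$ has an exponent over $K$.
\end{proposition}
\begin{proof}
We first show that the tower embeds over $F$ into a field obtained from $K$ by applying $\mathcal{P}$ finitely often. All such fields are $d$-split by Proposition~\ref{prop_hensel}. Suppose that $F_i$ has been embedded into one of them, say $K'$. If $F_{i+1}/F_i$ is algebraic, the embedding extends. Otherwise we may assume by Lemma~\ref{lem_level}(3) that $F_{i+1}$ belongs to a monic operator $L$ of level at most $d$. Write $L=(\partial-b_m)\cdots(\partial-b_1)$ over $K'$ and put
\[
K''=\mathcal{P}(\cdots\mathcal{P}(\mathcal{P}(K',b_1),b_2)\cdots,b_m).
\]
On $K''$ every factor of $L$ is surjective and has a nonzero kernel. So $L$ has $m$ solutions in $K''$ which are linearly independent over the constants, and $F_{i+1}$ embeds by Lemma~\ref{lem_PV}(1).

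Thus $A$ has the exponent $0$ over an iterated Puiseux extension of $K$. It remains to descend from $\mathcal{P}(K',b)$ to $K'$, for $K'\supset K$. Let $\by'+u\by=A\by$ over $\mathcal{P}(K',b)$. Dividing $\by$ by a coordinate of least valuation only changes $u$. We may therefore assume that $\by\in\mathcal{O}^n$ and that one coordinate is $1$. The corresponding row of the equation shows that $u\in\mathcal{O}$. The residue of $u$ is an exponent of $A$ over $K'$.
\end{proof}

\section{The exponent bound}

\begin{theorem}[Exponent Bound]\label{thm_bound}
Let $F$ have constants $C$. Let $A\in F^{n\times n}$ have a differential Galois group $G$ which is almost simple with trivial center and acts irreducibly. Let $\Omega$ be differentially closed and let $F$ be embedded into $\Lambda=\mathcal{P}(\Omega,0)$. Suppose that $A$ has exponents $u_1,\dots,u_l$ over $\Lambda$ of negative valuation whose leading coefficients are differentially independent over $k$. Then $A$ has group $G$ over every $(l-1)$-tower over $F$.
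\end{theorem}
\begin{proof}
The field $\Lambda$ is $\infty$-split by Proposition~\ref{prop_hensel}. Its field of constants $D$ is algebraically closed and contains all powers of $\tau$. Over $FD$ the group of $A$ is obtained from $G$ by extension of scalars, and we denote it again by $G$. Let $R$ be the Picard-Vessiot ring of $A$ over $FD$. Over an intermediate differential field $K$ of $\Lambda/FD$ the group is $G$ if and only if $R\otimes_{FD}K$ is a simple differential ring. This condition passes to unions of chains. So we can choose $K$ maximal among the intermediate fields over which $A$ has group $G$.

We claim that $K$ is $(l-1)$-split. Condition (a) follows from Lemma~\ref{lem_PV}(2) and maximality. For the other two conditions we use the following observation. Given a linear equation over $K$, let $\hat N$ be its Picard-Vessiot extension over $\Lambda$. The subfield $N\subset\hat N$ generated over $K$ by its solutions is its Picard-Vessiot extension over $K$. By Lemma~\ref{lem_PV}(2) the group of $A$ over $N$ is trivial or equal to $G$. By maximality of $K$,
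\begin{equation}\label{eq_alternative}
\text{either $N$ contains a fundamental matrix for $A$, or $N\cap\Lambda=K$.}
\end{equation}

(b) Let $a,c\in K$ and choose $y\in\Lambda$ with $y'-ay=c$. The vector $(y,1)^{tr}$ solves the equation with matrix $\left(\begin{smallmatrix}a&c\\0&0\end{smallmatrix}\right)$. The group of this equation is solvable, which excludes the first case of \eqref{eq_alternative}. Hence $y\in K$.

(c) Let $L\in K[\partial]$ be monic of level at most $l-1$. Write $L=(\partial-b_m)\cdots(\partial-b_1)$ over $\Lambda$. The set $\{b_1,\dots,b_m\}$ has level at most $l-1$ by Lemma~\ref{lem_level}(2), and it lies in $N\cap\Lambda$ by Lemma~\ref{lem_exponents}(1). Suppose that the first case of \eqref{eq_alternative} holds. Lemma~\ref{lem_exponents}(2), applied to $\hat N/\Lambda$, gives
\[
u_i=\sum\nolimits_j n_{ij}b_j+f_i'/f_i,\qquad n_{ij}\in\mathbb{Z},\quad f_i\in\Lambda^\times .
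\]
We have $v(f_i'/f_i)\geq0>v(u_i)$. So the element $\tau^{-v(u_i)}\sum_jn_{ij}b_j$ lies in $\mathcal{O}$, and its residue is the leading coefficient of $u_i$. Since $\tau$ is constant, these $l$ elements form a set of level at most $l-1$. Their residues form a set of level $l$, contradicting Lemma~\ref{lem_level}(1). Hence all $b_j$ lie in $K$, and the claim is proved.

Now suppose that the group of $A$ becomes smaller in some $(l-1)$-tower over $F$. By Lemma~\ref{lem_PV}(2) it becomes trivial at the first step where it changes, so the tower contains a nonzero solution. By Proposition~\ref{prop_towers}, $A$ has an exponent over $K$. This is impossible, since its group over $K$ is $G$, which acts irreducibly in dimension $n\geq2$.
\end{proof}

\section{The root parametrized equation and the general equation}\label{sec_root}
Let $G$ be almost simple of rank $l$. Fix a Cartan subalgebra $\mathfrak{h}$, simple roots $\alpha_1,\dots,\alpha_l$ and root vectors $X_\alpha$. Let $\mathfrak{b}^\pm=\mathfrak{h}\oplus\mathfrak{u}^\pm$ be the corresponding Borel subalgebras, and put $A_0^+=\sum_iX_{\alpha_i}$. By \cite[Lemma 6.4]{Seiss} there are positive roots $\gamma_1,\dots,\gamma_l$ such that the span $\mathfrak{r}$ of the $X_{-\gamma_i}$ is a complement to $[A_0^+,\mathfrak{u}^-]$ in $\mathfrak{b}^-$. We write $m_i$ for the height of $\gamma_i$. The root parametrized matrix is
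\[
A_G(\bt)=A_0^++\sum_{i=1}^lt_iX_{-\gamma_i}.
\]
The representation theory of the principal $\mathfrak{sl}_2$ gives $[A_0^+,\mathfrak{b}^+]=\mathfrak{u}^+$, and so
\begin{equation}\label{eq_transversal}
\g=\mathfrak{r}+[A_0^+,\g].
\end{equation}
We need Seiss's determination of the Galois group over an arbitrary ground field $k$, and give a direct proof.

\begin{lemma}\label{lem_group}
Let $H$ be connected and let $B_0,\dots,B_r\in\Lie H$. Suppose that the elements $(\ad B_0)^jB_i$ with $i\geq1$ and $j\geq0$ span $\Lie H$. Then $B=B_0+\sum_{i\geq1}t_iB_i$ has differential Galois group $H$ over $k\langle t_1,\dots,t_r\rangle$. In particular $A_G(\bt)$ has group $G$.
\end{lemma}
\begin{proof}
Let $E$ be the function field of $H$ over $k\langle t_1,\dots,t_r\rangle$, with the derivation $Y'=BY$ on the generic point $Y$. Then $E$ is a rational function field over $k(H)$ in the $t_i^{(j)}$. Let $c\in E$ be constant. If $c$ involved some $t_i^{(j)}$, with $j$ maximal, then $c'$ would involve $t_i^{(j+1)}$. So $c\in k(H)$.

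On $k(H)$ the derivation is $\partial_k+D_0+\sum_{i\geq1} t_iD_i$. Here $\partial_k$ differentiates the coefficients and $D_i$ is the right invariant vector field of $B_i$. Thus $c$ is annihilated by $\partial_k+D_0$, by $D_1,\dots,D_r$ and by their commutators, hence by all of $\Lie H$. It follows that $c\in k$, so $c\in C$. Therefore $E$ is a Picard-Vessiot extension, and its group is $H$ acting by right translation. The last claim follows from \eqref{eq_transversal}, because $\ad A_0^+$ is nilpotent.
\end{proof}

\begin{lemma}\label{lem_eigen}
The matrix $\ad A_G(\bt)$ has $l$ simple eigenvalues $\lambda_1,\dots,\lambda_l$ which are differentially independent over $k$.
\end{lemma}
\begin{proof}
By \eqref{eq_transversal} the conjugation map $G\times(A_0^++\mathfrak{r})\to\g$ has surjective differential at $(1,A_0^+)$. Hence $A_0^++\mathfrak{r}$ dominates the adjoint quotient, which is the quotient of $\mathfrak{h}$ by the Weyl group. So over the algebraic closure of $C(\bt)$ the semisimple part of $A_G(\bt)$ is conjugate to an element $h\in\mathfrak{h}$ for which the $\lambda_i=\alpha_i(h)$ are algebraically independent over $C$. The roots then take distinct nonzero values at $h$, and the $\lambda_i$ are simple eigenvalues. By comparing transcendence degrees, we see that the $t_i$ are algebraic over $C(\lambda_1,\dots,\lambda_l)$. Hence the $\lambda_i$ are differentially independent over $k$.
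\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
Put $F=k\langle\bt\rangle$ and $M=\ad A_G(\bt)$. By Lemma~\ref{lem_group} the group of $M$ is $G/Z(G)$, which acts irreducibly on $\g$. No proper closed subgroup of $G$ maps onto $G/Z(G)$, so it suffices to check the hypothesis of Theorem~\ref{thm_bound} for $M$.

Let $\Omega$ be a differential closure of $F$. We embed $F$ into $\mathcal{P}(\Omega,0)$ by $t_i\mapsto\tau^{-m_i-1}t_i$. The constant automorphism of $\g$ which multiplies the root spaces of height $j$ by $\tau^{-j}$ carries the image of $A_G(\bt)$ to $\tau^{-1}A_G(\bt)$. So we have to find exponents of $\tau^{-1}M$.

This is the usual formal WKB construction (see \cite{Wasow}). Let $\lambda$ be one of the $\lambda_i$ and let $\by_0$ be an eigenvector for it. Put
\[
\by=\sum_{j\geq0}\by_j\tau^j,\qquad u=\tau^{-1}\Bigl(\lambda+\sum_{j\geq1}c_j\tau^j\Bigr).
\]
The equation $\by'+u\by=\tau^{-1}M\by$ says that
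\[
(M-\lambda)\by_j-c_j\by_0=\by_{j-1}'+\sum_{0<i<j}c_i\by_{j-i}\qquad(j\geq1).
\]
Since $\lambda$ is simple, $\by_0$ spans a complement to the image of $M-\lambda$, and these equations can be solved recursively. We obtain $l$ exponents of valuation $-1$ with leading coefficients $\lambda_1,\dots,\lambda_l$. By Lemma~\ref{lem_eigen} the Exponent Bound applies. Finally, $A_G(\bt)$ itself has level $l$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_general}]
The substitution $\partial\mapsto\partial-a_1/n$ turns the general operator into $L=\partial^n-\sum_{i=1}^{n-1}t_i\partial^{i-1}$. Here $k\langle a_1,\dots,a_n\rangle=k\langle a_1\rangle\langle\bt\rangle$, and the $t_i$ are differential indeterminates over $k\langle a_1\rangle$. The general equation is solved by $L$ and one exponential of an integral, hence in an $(n-1)$-tower.

The companion matrix of $L$ is $A_{\mathrm{SL}_n}(\bt)$, see \cite[Section 7]{Seiss}. Replacing $k$ by $k\langle a_1\rangle$ does not raise levels. By Theorem~\ref{thm_lower}, $L$ has group $\mathrm{SL}_n$ over every $(n-2)$-tower. So $L$ is irreducible there, and so is the general operator.
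\end{proof}

\begin{remark}\upshape
One may also allow changes of the independent variable. Let $k=C$, and let each step of a tower use its own derivation $\delta=u\partial$ with $u\in F_i^\times$, the level being computed with respect to $\delta$. A nontrivial relation for $\delta$ over $C$ is a nontrivial relation for $\partial$ over $C\langle u\rangle$. So a step of level $d$ in this sense has level at most $d+1$ in ours. By Corollary~\ref{cor_general} the general equation then still requires $n-2$ arbitrary functions. For $n\geq3$ this number is attained by the Laguerre-Forsyth form (see \cite{Wilczynski}), which is therefore best possible.
\end{remark}

\section*{PART II\\ Reduction to root parametrized equations}

\section{The reduction step}
We keep the notation of Section~\ref{sec_root} and write $g[A]=gAg^{-1}+g'g^{-1}$ for the gauge action. The subspace
\[
\mathfrak{q}=\mathfrak{b}^-\oplus\bigoplus_{i=1}^l\g_{\alpha_i}
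\]
is stable under gauge transformations by the Borel subgroup $B^-$.

\begin{lemma}\label{lem_q}
Let $F$ be algebraically closed. A matrix $A\in\mathfrak{q}(F)$ lies in a proper parabolic subalgebra or is gauge equivalent to $A_G(\bff)$ with $\bff\in F^l$.
\end{lemma}
\begin{proof}
If the coefficient of some $X_{\alpha_i}$ vanishes, we are in the first case. Otherwise an element of the maximal torus makes all these coefficients equal to $1$. Then the Transformation Lemma \cite[Lemma 6.8]{Seiss} applies, with the signs of the roots interchanged (see also \cite{DS}).
\end{proof}

Here and below, parabolic subalgebras are defined over $C$. We call an extension as in Theorem~\ref{thm_generic}(1) an \emph{accessory extension}.

\begin{proposition}\label{prop_reduction}
Let $G$ be of type $A_l$, $B_l$, $C_l$, $D_l$ or $G_2$, let $F$ have constants $C$, and let $A\in\g(F)$. Over some accessory extension, $A$ is gauge equivalent to an element of $\mathfrak{q}$ or of a proper parabolic subalgebra.
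\end{proposition}

We prove this in Sections~\ref{sec_classical} and~\ref{sec_G2}. In the proof we replace the current field by its algebraic closure at the start and after each step. In particular the isogeny type of $G$ plays no role.

\begin{proof}[Proof of Theorem~\ref{thm_generic}]
Let $F'$ be the field of Proposition~\ref{prop_reduction}. A group of rank less than $l$ does not have $G/Z(G)$ as a quotient, so $A$ has group $G$ over $F'$ by Lemma~\ref{lem_PV}(2). By \cite[Proposition 1.31]{PS} it is not gauge equivalent to an element of a proper parabolic subalgebra. Lemma~\ref{lem_q} completes the proof.
\end{proof}

\section{The reduction for the classical groups}\label{sec_classical}
Let $G$ be $\mathrm{SL}_n$, $\mathrm{Sp}_n$ or $\mathrm{SO}_n$, and let $V=F^n$ with $\nabla\by=\by'-A\by$. A Borel subgroup is the stabilizer of a flag $U_1\subset\dots\subset U_j$ with $\dim U_i=i$. Here $j=l-1$ in type $D_l$ and $j=l$ otherwise, and outside type $A_l$ the $U_i$ are totally isotropic. It suffices to find such a flag with
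\begin{equation}\label{eq_flag}
\nabla U_i\subset U_{i+1}\qquad(1\leq i<j).
\end{equation}
Indeed, choose $g\in G(F)$ carrying it to the flag of $B^-$, and number the weights $\epsilon_i$ accordingly. Then \eqref{eq_flag} says that, among the positive roots involving one of $\epsilon_1,\dots,\epsilon_{j-1}$, only simple ones occur in $g[A]$. All other positive roots are simple, so $g[A]\in\mathfrak{q}$.

For $v\in V$ we write $v_i=\nabla^iv$.

In type $A_l$ take any $v\neq0$. The $v_i$ span a $\nabla$-stable subspace. If it is proper, then $A$ is gauge equivalent to an element of a proper parabolic subalgebra. Otherwise the spaces $U_i=\langle v_0,\dots,v_{i-1}\rangle$ satisfy \eqref{eq_flag}.

In the other types $V$ carries a nondegenerate alternating or symmetric form with $(x,y)'=(\nabla x,y)+(x,\nabla y)$. For a nonzero isotropic vector $v$, let $r(v)$ be the least $r$ with $(v,v_r)\neq0$. If there is no such $r$, we put $r(v)=\infty$. In that case the $v_i$ span a totally isotropic $\nabla$-stable subspace, and we are again in the parabolic case.

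Let $r=r(v)$ be finite. Differentiation gives
\[
(v_i,v_m)=0\quad(i+m<r),\qquad (v_i,v_{r-i})=(-1)^i(v,v_r).
\]
Hence $W=\langle v_0,\dots,v_r\rangle$ is nondegenerate of dimension $r+1$. Moreover $r$ is odd in the symplectic case, and even and positive in the orthogonal case. The following step is modelled on the parallel normal frames of a space curve \cite{Bishop}.

\begin{lemma}\label{lem_step}
Suppose that $\dim W^\perp\geq2$. After a Picard-Vessiot extension for a matrix in a symplectic or orthogonal Lie algebra of rank less than $l$, there is a nonzero isotropic vector $w$ with $r(w)\geq r+2$.
\end{lemma}
\begin{proof}
Let $\nabla^\perp$ be $\nabla$ followed by the orthogonal projection to $W^\perp$. This is a connection on $W^\perp$ which respects the form. In a standard basis it is given by a matrix in $\mathfrak{sp}_{n-r-1}$ or $\mathfrak{so}_{n-r-1}$. The rank is less than $l$, because $r\geq1$ in the symplectic case and $r\geq2$ in the orthogonal case.

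Over the Picard-Vessiot extension, the kernel of $\nabla^\perp$ is a $C$-vector space of dimension at least two on which the form has values in $C$. It therefore contains a nonzero isotropic vector $w$. We have $\nabla w\in W$ and
\[
(\nabla w,v_i)=-(w,v_{i+1})=0\qquad(0\leq i<r),
\]
so $\nabla w$ is a multiple of $v$. Consequently $\nabla^iw\in W$ and $(w,\nabla^iw)=0$ for $1\leq i\leq r+1$.
\end{proof}

Start with any nonzero isotropic vector. After at most $l-1$ applications of Lemma~\ref{lem_step}, either we are in the parabolic case or we have a vector $v$ with $\dim W^\perp\leq1$. By parity, $r(v)$ then equals $2l$, $2l-1$ and $2l-2$ in the types $B_l$, $C_l$ and $D_l$ respectively. In each case $2(j-1)<r(v)$. So the spaces $U_i=\langle v_0,\dots,v_{i-1}\rangle$ with $i\leq j$ are totally isotropic, and they satisfy \eqref{eq_flag}. This proves Proposition~\ref{prop_reduction} for the classical groups.

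\section{The reduction for $G_2$}\label{sec_G2}
Let $\alpha$ be the short and $\beta$ the long simple root, and put $\delta=2\alpha+\beta$. For a root $\gamma$ let $S_\gamma\cong\mathrm{SL}_2$ be the subgroup generated by the root groups of $\pm\gamma$, and let $A_\gamma$ be the component of $A$ in $\g_\gamma$. We grade $\g$ by the coefficient of $\alpha$:
\begin{gather*}
\g(0)=\mathfrak{h}\oplus\g_\beta\oplus\g_{-\beta},\qquad
\g(1)=\g_\alpha\oplus\g_{\alpha+\beta},\\
\g(2)=\g_\delta,\qquad
\g(3)=\g_{3\alpha+\beta}\oplus\g_{3\alpha+2\beta}.
\end{gather*}
We write $A(i)$ for the component of $A$ in $\g(i)$.

\begin{proof}[Proof of Proposition~\ref{prop_reduction} for $G_2$]
The logarithmic derivative of an element of $S_\gamma$ lies in $\Lie S_\gamma$. So on the root spaces other than $\g_{\pm\gamma}$ the gauge action of $S_\gamma$ is the adjoint action.

The group $S_\beta$ acts on $\g(3)$ by its standard representation, and we use it to achieve $A_{3\alpha+2\beta}=0$. The group $S_\alpha$ preserves this condition and acts on $\bigoplus_{i=0}^3\g_{i\alpha+\beta}$ as on binary cubic forms. By moving a zero of the cubic form we achieve $A_{3\alpha+\beta}=0$ as well. Thus $A(3)=0$. If $A_\delta=0$, we use $S_\beta$ once more to make $A_{\alpha+\beta}=0$, and then $A\in\mathfrak{q}$.

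Suppose that $A_\delta\neq0$. For $x\in\g(-i)$ with $i>0$, the gauge transformation by $\exp(x)$ adds $[x,A_\delta]$ to $A(2-i)$ and leaves the components of higher degree unchanged. The bracket with $A_\delta$ maps $\g(-1)$ onto $\g(1)$ and $\g(-3)$ onto $\g(-1)$. So we can achieve first $A(1)=0$ and then $A(-1)=0$.

Write $A(0)=A_1+A_2$ with $A_1\in\Lie S_\beta\cong\mathfrak{sp}_2$ and $A_2$ in the center of $\g(0)$. Adjoin a fundamental matrix $Z\in S_\beta$ for $A_1$ and transform by $Z^{-1}$. This respects the grading and removes $A_1$. The only roots which can still occur in $A$ are
\[
\delta,\qquad\gamma=-3\alpha-\beta,\qquad-\delta,\qquad-3\alpha-2\beta=-(3\delta+\gamma).
\]
The roots $\delta$ and $\gamma$ form a basis of the root system. Conjugating by a representative of the Weyl group element which carries it to $\{\alpha,\beta\}$, we obtain an element of $\mathfrak{q}$.
\end{proof}

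We now show that the equation for $Z$ cannot be avoided. The second half of the proof adapts the argument by which Hilbert showed that the equation $z'=(y'')^2$ has no general solution free of integrals \cite{Hilbert12}; see also \cite{Cartan}.

\begin{proof}[Proof of Theorem~\ref{thm_G2}]
Put $F=k\langle a_1,\dots,a_{14}\rangle$. Suppose that $A$ is gauge equivalent to an element of $\mathfrak{q}$ over a Liouvillian extension of $F$.

\textbf{(a)} We descend to the algebraic closure $\bar F$. Let $K\supset F$ be algebraically closed and let $\eta$ be transcendental over $K$, with $\eta'/\eta\in K$ or $\eta'\in K$. The algebraic closure of $K(\eta)$ embeds into the Puiseux series in $\tau=1/\eta$. The derivation is given by \eqref{eq_puiseux} with $b\in K$ or $b\in K\tau$, and in both cases the residue map is a differential homomorphism.

Let $g[A]\in\mathfrak{q}$ over this field. Since $B^-\backslash G$ is projective and $G\to B^-\backslash G$ has local sections, we can write $g=g_1g_0$ with $g_1\in B^-$ and $g_0\in G(\mathcal{O})$. Then $g_0[A]\in\mathfrak{q}$, and the same holds for the residue of $g_0$ in $G(K)$. Descending step by step, we reach $\bar F$. Over $\bar F$ the group of $A$ is $G$ by Lemma~\ref{lem_group}. So Lemma~\ref{lem_q} gives $g\in G(\bar F)$ with $g[A]=A_G(\bff)$.

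\textbf{(b)} Let $E$ be the algebraic closure of the Picard-Vessiot extension $F(Y)$, where $Y$ is the generic point of $G$. Let $y_1,\dots,y_{14}$ be a transcendence basis of $C(Y)$. Since $A=Y'Y^{-1}$, the field $E$ is algebraic over $k\langle y_1,\dots,y_{14}\rangle$. Hence the $y_i$ are differentially independent over $k$.

For $j\in\mathbb{Z}$ let $\mathcal{V}_j$ be the Lie algebra of $k$-linear derivations of $E$ which annihilate all $y_i^{(m)}$ with $m\leq j$. Then
\begin{equation}\label{eq_V}
\mathcal{V}_{j-1}=\mathcal{V}_j+[\mathcal{V}_j,\partial].
\end{equation}
The inclusion from right to left is immediate, and for $j<0$ there is nothing more to prove. For $j\geq0$ and $\xi\in\mathcal{V}_{j-1}$, choose $\xi_1\in\mathcal{V}_j$ with $\xi_1(y_i^{(j+1)})=\xi(y_i^{(j)})$ for all $i$. Then $\xi-[\xi_1,\partial]\in\mathcal{V}_j$.

Put $Z=gY$, and for a derivation $\xi$ put $\theta(\xi)=\xi(Z)Z^{-1}\in\g(E)$. Then $\theta(\partial)=A_G(\bff)$ and
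\begin{equation}\label{eq_MC}
\theta([\xi_1,\xi_2])=\xi_1\theta(\xi_2)-\xi_2\theta(\xi_1)-[\theta(\xi_1),\theta(\xi_2)].
\end{equation}
For $m\geq0$ let $\g^{\leq m}$ be the sum of $\mathfrak{h}$ and the root spaces of height at most $m$. Taking $\xi_2=\partial$ in \eqref{eq_MC}, we find:
\begin{itemize}
\item[$(**)$] if $\theta(\xi)\in\g^{\leq m}$ has component $x$ in height $m$, then $\theta([\xi,\partial])$ lies in $\g^{\leq m+1}$ and has component $[A_0^+,x]$ in height $m+1$.
\end{itemize}

Let $\mu_j$ be the least $m\geq0$ with $\theta(\mathcal{V}_j)\subset\g^{\leq m}$. For large $j$ we have $\mu_j=0$, since $\mathcal{V}_j$ annihilates $Z$. The derivations of $E$ over $\bar F$ are mapped by $\theta$ onto $\g(E)$, so $\mu_{-1}=5$. By \eqref{eq_V} and $(**)$ we have $\mu_{j-1}\leq\mu_j+1$. Hence $\mu_j=2$ for some $j$.

Choose $\xi_1\in\mathcal{V}_j$ such that $\theta(\xi_1)$ has a nonzero component in $\g_{\alpha+\beta}$, and put $\xi_2=[\xi_1,\partial]$. By $(**)$, $\theta(\xi_2)$ lies in $\g^{\leq3}$ and has a nonzero component in $\g_{2\alpha+\beta}$. So $[\theta(\xi_1),\theta(\xi_2)]$ has a nonzero component in $\g_{3\alpha+2\beta}$, which has height five. But $\xi_1$, $\xi_2$ and $[\xi_1,\xi_2]$ lie in $\mathcal{V}_{j-1}$, and $\mu_{j-1}\leq3$. So all other terms of \eqref{eq_MC} lie in $\g^{\leq3}$, a contradiction.
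\end{proof}

\section{The resolvent degree of a connected group}

\begin{proof}[Proof of Theorem~\ref{thm_rd}]
For the lower bound, let $G$ be an adjoint simple quotient of $H$ of rank $l$. By the Levi decomposition, $\Lie H=\g\oplus\mathfrak{n}$, where $\mathfrak{n}$ is the Lie algebra of the kernel. Let $N_1,\dots,N_r$ be a basis of $\mathfrak{n}$ and let $\boldsymbol{s}=(s_1,\dots,s_r)$ be further differential indeterminates. By Lemma~\ref{lem_group} the matrix $A_G(\bt)+\sum_js_jN_j$ has group $H$ over $k\langle\boldsymbol{s},\bt\rangle$. Its Picard-Vessiot extension contains that of $A_G(\bt)$. By Theorem~\ref{thm_lower} with ground field $k\langle\boldsymbol{s}\rangle$, it lies in no $(l-1)$-tower.

For the upper bound, note that an equation with group $H$ is equivalent over $\bar F$ to one with matrix in $\Lie H$ \cite[Corollary 1.32]{PS}. So it suffices to prove the following by induction on $l\geq0$. If $H$ is connected and its simple factors are classical or of type $G_2$ and have rank at most $l$, then every $A\in(\Lie H)(F)$ has a fundamental matrix in a $\max(l,1)$-tower over $F$.

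Let $H_1$ be a connected closed normal subgroup of $H$. The image of $A$ in $\Lie(H/H_1)$ has a fundamental matrix in $H/H_1$ over its Picard-Vessiot extension. Over the algebraic closure this matrix lifts to some $Z\in H$, and $Z^{-1}[A]\in\Lie H_1$. Hence we may assume that $H$ is $\mathbb{G}_a$, $\mathbb{G}_m$ or almost simple. In the first two cases $A$ has level at most one, which settles $l=0$.

Let $H$ be almost simple of rank $l$. We apply the induction hypothesis to each step of the accessory extension of Proposition~\ref{prop_reduction}, and find that this extension embeds into an $l$-tower. Over this tower Lemma~\ref{lem_q} leaves two cases. Either $A$ is gauge equivalent to $A_H(\bff)$, which has level at most $l$, or it is gauge equivalent to a matrix in the Lie algebra of a proper parabolic subgroup. The simple factors of such a subgroup are classical of rank less than $l$, so the induction hypothesis applies.
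\end{proof}

\end{document}
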